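# Modular Theory and the Causality Bound for Cold Matter in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The inequality $dp/de\le 1$ between the pressure $p$ and the energy density $e$ of cold matter is a basic input in the theory of compact stars. It enters the upper bound on the mass of a neutron star [RR74] and the constraints which perturbative QCD imposes on matter at lower densities [KK22]. The inequality is attributed to causality. However, $dp/de$ is a static quantity, computed from ground state energies, while causality is a statement about commutators. The two are usually linked by assuming that the matter is a fluid, or that it supports a sound mode of velocity $(dp/de)^{1/2}$.

The present work derives the inequality from the postulates of local quantum field theory and a condition of thermodynamic stability. The result holds at zero temperature, in any dimension and for any finite number of conserved charges. No assumption is made about the phase of the matter, its excitations, the decay of its correlations or the smoothness of the equation of state. In particular, phase transitions are covered.

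### 1.1 Causality Bound in the Literature

Zel'dovich [Ze62] found a model in which $p/e$ tends to one at high density, and proposed $p\le e$ as the limit set by relativity. Bludman and Ruderman [BR68] pointed out that Lorentz invariance alone does not exclude $p>e$ or $dp/de>1$. Whether such matter must violate causality was questioned in [CB79].

The existing derivations fall into two groups. The first presupposes relativistic fluid equations [VF17, GAH22]. Even in this setting Van Oeveren and Friedman note that, for matter with several constituents, the bound on the sound speed is assumed without proof. The second group starts from analyticity of amplitudes or of retarded functions. It constrains the leading coefficients of an effective Lagrangian [AADNR06, CJS22], or the dispersion law of a mode whose existence is postulated [HSSW23, CMM26]. To our knowledge, no derivation of the bound for the ground state energy of a general local theory has been published.

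Our main tool was developed for a different purpose. In their proof of the quantum null energy condition, Ceyhan and Faulkner [CF20] used the Connes cocycle [Co73] to boost a state in one wedge while keeping it fixed in the opposite wedge. They also computed the null energy of the resulting states (see also [BCRS20, HL25]). Our observation is that this operation compresses matter, and that its cost in energy is exactly the one which saturates the causality bound.

### 1.2 Overview of this Work

In Section 2 we define the pressure, state the main result (Theorem 2.1) and derive its consequences. Section 3 constructs the boosted states and computes their energy from an additivity property. In Section 4 we determine their charge content and prove the theorem. Section 5 discusses the scope of the result. The appendix verifies our stability condition in free field theory and shows that the bound is optimal.

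### 1.3 Technical Background

We work in $\mathbb R^{s+1}$, $s\ge1$, with points $x=(x^0,x^1,\vec y)$. We set $W=\{x\,|\,x^1>|x^0|\}$ and denote by $\Lambda_\theta$ the boost of rapidity $\theta$ along $x^1$, so that $\Lambda_\theta(\pm1,1,\vec 0)=e^{\pm\theta}(\pm1,1,\vec0)$. We adopt the following postulates.

1. **Spectrum condition.** The translations and the boosts $\Lambda_\theta$ are represented by a strongly continuous unitary representation $U$ on a Hilbert space $\mathcal H$, with an invariant unit vector $\Omega$. We write $U(x)=e^{i(Hx^0-\vec P\vec x)}$. The joint spectrum of $(H,\vec P)$ lies in the closed forward light cone.

2. **Wedge algebra.** There is a von Neumann algebra $\mathcal M$, with $\Omega$ as a cyclic and separating vector, such that $U(x)\mathcal MU(x)^*\subset\mathcal M$ for $x\in\overline W$.

3. **Bisognano–Wichmann property.** The modular operator of $(\mathcal M,\Omega)$ satisfies $\Delta^{it}=U(\Lambda_{-2\pi t})$.

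4. **Currents.** There are conserved currents $j_1^\alpha,\dots,j_N^\alpha$. They are operator-valued distributions on $\operatorname{Dom}H$ which transform under $U$ as vector fields. For real $F\in C_0^\infty(\mathbb R^{s+1})$, the operator $j_i^\alpha(F)$ is self-adjoint on a domain containing $\operatorname{Dom}H$. It is affiliated with $\mathcal M$ if $\operatorname{supp}F\subset W$, and with $\mathcal M'$ if $\operatorname{supp}F\subset -W$.

One should think of $\mathcal M$ as generated by all the fields in $W$, including the charged ones. The postulates hold in Wightman theories with finite-component fields obeying linear energy bounds [BW76, DF77]. We do not require the existence of a stress-energy tensor.

A state on $B(\mathcal H)$ has *finite energy* if it is normal and $\omega(H)<\infty$. By the closed graph theorem and operator monotonicity of the square root, $|j^\alpha_i(F)|\le c_F(1+H)$. Hence $\omega(j_i^\alpha(F))$ is defined for such states by the spectral theorem, and linearity, covariance and conservation extend to these expectation values. Two states of finite energy which coincide on $\mathcal M$ (resp. $\mathcal M'$) give the same values to the currents in $W$ (resp. $-W$).

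## 2 Condition $S$ and the Equation of State

The goal of this section is to define the equation of state in terms of the above data and to formulate the causality bound.

### 2.1 Pressure and Energy Density

We say that a family of real test functions is *bounded* if their supports lie in a common time slab and each of their derivatives (including the zeroth) is bounded uniformly over the family. A *box* is a product of $s$ intervals of length at least one. We require that a bounded external potential lowers the energy at most in proportion to the volume in which it acts.

**Condition $S$:** For every bounded family there is a constant $c$ such that
$$j_i^\alpha(F)\le H+c\,|K|$$
on $\operatorname{Dom}H$, for all $i,\alpha$, whenever $F$ belongs to the family, $K$ is a box and $\operatorname{supp}F\subset\mathbb R\times K$.

Applying this to the functions $\pm F/\delta$, we obtain for any $\delta>0$ and any state of finite energy
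$$|\omega(j_i^\alpha(F))|\le\delta\,\omega(H)+c_\delta|K|. \tag{2.1}$$
By covariance, the same constant serves for all spacetime translates of $F$.

We fix a real $h\in C_0^\infty(\mathbb R)$, supported in $[-1,1]$, with $\int h=1$. Let $\chi_K$ be the convolution of the characteristic function of $K$ with $h^{\otimes s}$. The charges in $K$ are $Q_i(K)=j_i^0(h\otimes\chi_K)$. For $K_{L,R}=[-L,L]\times[0,R]^{s-1}$ and $\mu\in\mathbb R^N$ we set
$$p_{L,R}(\mu)=\frac1{|K_{L,R}|}\sup_\omega\,\omega\big(\mu\cdot Q(K_{L,R})-H\big),\qquad p(\mu)=\limsup_{L\to\infty}\,\limsup_{R\to\infty}\,p_{L,R}(\mu), \tag{2.2}$$
where the supremum extends over the states of finite energy. Thus $-p(\mu)$ is the ground state energy per unit volume in the presence of chemical potentials $\mu$. Whenever the thermodynamic limit over boxes with all sides tending to infinity exists, it coincides with $p$. We will not need its existence.

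The function $p$ is convex, and it is finite by (2.1). Moreover $p(0)=0$. We have $p\ge0$, since the vacuum expectation values of $j_i^0$ vanish by covariance.

The charge densities at chemical potentials $\mu$ are the subgradients $n\in\partial p(\mu)$. (There is more than one at a first-order transition.) The energy density is the Legendre transform $e(n)=\sup_\nu(\nu\cdot n-p(\nu))$, so that
$$e(n)+p(\mu)=\mu\cdot n\quad\text{for } n\in\partial p(\mu).$$

**Theorem 2.1.** *Suppose that Condition $S$ holds. Then, for any $\mu\in\mathbb R^N$, $n\in\partial p(\mu)$ and $\gamma>0$,*
$$e(\gamma n)\le\frac{e(n)+p(\mu)}2\,\gamma^2+\frac{e(n)-p(\mu)}2. \tag{2.3}$$

The right-hand side is the equation of state with $dp/de=1$ passing through the given point. By the definition of $e$, relation (2.3) is equivalent to
$$p(\nu)\ge p(\mu)+\gamma\,\nu\cdot n-\tfrac12(1+\gamma^2)\,\mu\cdot n\qquad\text{for all }\nu\in\mathbb R^N. \tag{2.4}$$
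Postponing the proof to Section 4, we deduce the familiar forms of the bound.

**Corollary 2.2.** *Suppose that Condition $S$ holds.*

*(a) If $n\in\partial p(\mu)$, then $0\le p(\mu)\le e(n)$.*

*(b) Let $n_1\in\partial p(\mu_1)$, $n_2\in\partial p(\mu_2)$ and $n_2=\gamma n_1$ with $\gamma\ge1$. Then the corresponding pressures and energy densities satisfy*
$$0\le p_2-p_1\le e_2-e_1,\qquad e_2\le\gamma^2e_1 .$$
*In particular, the charge densities determine the pressure, i.e. there are no incompressible phases.*

*(c) For any $\mu$, the function $u\mapsto p(\sqrt u\,\mu)$ is convex on $(0,\infty)$. For $N=1$, the ratio $n/\mu$ is non-decreasing in $\mu>0$.*

**Proof.** For (a), set $\nu=0$ in (2.4) and let $\gamma\to0$.

For (b), write $w_i=e_i+p_i$ and suppose first that $\gamma>1$. Applying (2.3) at both points, we get
$$\tfrac12(1-\gamma^{-2})\,w_2\le e_2-e_1\le\tfrac12(\gamma^2-1)\,w_1 .$$
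The second inequality and (a) give $e_2\le\gamma^2e_1$. The outer terms give $w_2\le\gamma^2w_1$. Therefore $w_2-w_1\le(1-\gamma^{-2})w_2\le2(e_2-e_1)$, which means $p_2-p_1\le e_2-e_1$. Monotonicity of $\partial p$ yields $(\mu_2-\mu_1)\cdot n_1\ge0$, and convexity gives $p_2-p_1\ge(\mu_2-\mu_1)\cdot n_1$.

If $\gamma=1$, then for all $\gamma'>0$ we have $(\gamma'-1)w_2\le e(\gamma'n_1)-e_1\le\frac12(\gamma'^2-1)w_1$. Letting $\gamma'\to1$ from both sides, we obtain $w_1=w_2$.

For (c), set $\nu=\gamma\mu$ in (2.4). This gives $p(\gamma\mu)\ge p(\mu)+\frac12(\gamma^2-1)\mu\cdot n$, so the function in question has a supporting line at every point. For $N=1$, the slope of the line supporting $\mu^2\mapsto p(\mu)$ is $n/(2\mu)$. □

Part (b) is the bound $dp/de\le1$ at fixed composition. To bound $dp/de$ when the composition adjusts and only one charge is held fixed, one applies it with $N=1$.

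### 2.2 A Heuristic Argument

The following computation is not part of the proof, but it explains the strategy. Consider a fluid at rest, filling $|x^1|\le L$ at time $-L$. Its entire content crosses the two light rays which join the ends of this interval to the origin. Per unit transverse area, the right ray is crossed by charge $nL$, energy $eL$ and momentum $pL$.

Suppose that we could boost the contents of $W$ by $\theta=\log\gamma$ and those of $-W$ by $-\theta$. Both rays would shrink by the factor $\gamma$. The same charge would then be contained in $|x^1|\le L/\gamma$ at time $-L/\gamma$, with energy density $\gamma(e\cosh\theta+p\sinh\theta)$. This is the right-hand side of (2.3).

In the next section we perform this operation on quantum states, without reference to a fluid.

## 3 Opposite Boosts and Additivity of Energy

The goal of this section is to prove the following proposition. Here $\alpha_\theta=U(\Lambda_\theta)\,\cdot\,U(\Lambda_\theta)^*$.

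**Proposition 3.1.** *There is a set $\mathcal S$ of states of finite energy with the following properties.*

*(a) The supremum in (2.2) may be restricted to $\mathcal S$. The same holds for any spacetime translate of $Q(K_{L,R})$.*

*(b) For any $\omega\in\mathcal S$ there are numbers $E_\pm\ge0$ with $E_++E_-=\omega(H)$, and normal states $\omega_\theta$, $\theta\in\mathbb R$, such that*
$$\omega_\theta\circ\alpha_\theta=\omega\ \text{ on }\mathcal M,\qquad\omega_\theta\circ\alpha_{-\theta}=\omega\ \text{ on }\mathcal M', \tag{3.1}$$
$$\omega_\theta(H)=E_+e^\theta+E_-e^{-\theta}. \tag{3.2}$$

The energy formula is due to Ceyhan and Faulkner: it follows from Lemma 2 of [CF20], applied to two null directions. Since we need it only on a dense set of states, we can give a short, independent proof.

### 3.1 Additivity of Null Energy

We fix one of the two signs and set
$$V(a)=U\big(a(\pm1,1,\vec0)\big)=e^{\pm iaP},\qquad P=H\mp P^1\ge0 .$$
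Then $V(a)\mathcal MV(-a)\subset\mathcal M$ for $a\ge0$. We write $P[\xi]\in[0,\infty]$ for the first moment of the spectral measure of $P$ in the vector $\xi$. By postulate 3,
$$P[\Delta^{it}\xi]=w^tP[\xi],\qquad w=e^{\pm2\pi}. \tag{3.3}$$
We will use three elementary facts.

* **(F1)** If $P[\xi]<\infty$, then $\langle\xi,V(a)\xi\rangle=\|\xi\|^2\pm iaP[\xi]+o(a)$. Hence $\|(V(a)-1)\xi\|^2=o(a)$. This follows by dominated convergence.

* **(F2)** If a finite positive measure $m$ on $[0,\infty)$ satisfies $\int\sin(a\kappa)\,dm(\kappa)=O(a)$ as $a\downarrow0$, then $\int\kappa\,dm<\infty$. Indeed, integration over $a\in[0,b]$ gives $\int\kappa^{-1}(1-\cos b\kappa)\,dm=O(b^2)$, and Fatou's lemma applies.

* **(F3)** Call $A\in B(\mathcal H)$ *smooth* if $x\mapsto U(x)AU(x)^*$ is differentiable in norm. If $A$ is smooth and $P[\xi]<\infty$, then $P[A\xi]<\infty$. This follows from $\pi P[\xi]=\int_0^\infty a^{-2}\|(V(a)-1)\xi\|^2da$ and $\|[V(a),A]\|=O(a)$.

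The next lemma says that the energy transfers of two operations, performed in opposite wedges, add up.

**Lemma 3.2.** *Let $u\in\mathcal M$ and $u'\in\mathcal M'$ be unitary. Suppose that $P[\psi]$, $P[u\psi]$ and $P[u'\psi]$ are finite. Then*
$$P[uu'\psi]=P[u\psi]+P[u'\psi]-P[\psi].$$

**Proof.** Let $a>0$ and $V=V(a)$. Define $B=u^*VuV^*$ and $B'=V^*u'^*Vu'$. Then $u^*Vu=BV$ and $u'^*Vu'=VB'$. Since $B\in\mathcal M$, also $(uu')^*Vuu'=BVB'$. With $\phi(\xi)=\langle\xi,V\xi\rangle$ we obtain
$$\phi(uu'\psi)-\phi(u\psi)-\phi(u'\psi)+\phi(\psi)=\langle(B^*-1)\psi,\,V(B'-1)\psi\rangle .$$
Furthermore,
$$\|(B^*-1)\psi\|\le\|(V^*-1)u\psi\|+\|(V^*-1)\psi\|,\qquad \|(B'-1)\psi\|\le\|(V-1)u'\psi\|+\|(V-1)\psi\| .$$
By (F1), the scalar product above is $o(a)$. Consequently
$$\operatorname{Im}\phi(uu'\psi)=\pm a\big(P[u\psi]+P[u'\psi]-P[\psi]\big)+o(a).$$
Now (F2) shows that $P[uu'\psi]$ is finite, and (F1) gives its value. □

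### 3.2 Energy along the Relative Modular Flow

Let $A\in\mathcal M'$ be smooth, with a bounded inverse, and such that $\psi=A\Omega$ is a unit vector. Then $\psi$ is cyclic and separating for $\mathcal M$.

Let $S$ be the closure of $X\Omega\mapsto X^*\Omega$, $X\in\mathcal M$. The closure of $X\Omega\mapsto X^*\psi$ is $AS$, so the relative modular operator is $D=(AS)^*AS$. We recall two standard facts ([Co73]; [AM82], Appendix C):

* $D^{it}$ implements on $\mathcal M$ the modular group of the state $\langle\psi,\cdot\,\psi\rangle$.
* The cocycle $u_t=\Delta^{it}D^{-it}$ is a unitary in $\mathcal M$.

**Lemma 3.3.** *$P[D^{-it}\psi]<\infty$ for almost all $t$.*

**Proof.** Let $a>0$. Since $V(a)\mathcal MV(-a)\subset\mathcal M$ and $V(a)\Omega=\Omega$, the operator $V(a)$ preserves $\operatorname{Dom}S=\operatorname{Dom}D^{1/2}$ and commutes with $S$ there. By smoothness of $A$, there is $c>0$ with $\|V(-a)AV(a)A^{-1}\|\le e^{ca}$ for all $a>0$. Thus, for $\xi\in\operatorname{Dom}S$,
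$$\|D^{1/2}V(a)\xi\|=\|AV(a)S\xi\|\le e^{ca}\|D^{1/2}\xi\|. \tag{3.4}$$
We also have $|\langle\Omega,\xi\rangle|=|\langle\Omega,S\xi\rangle|\le\|A^{-1}\|\,\|D^{1/2}\xi\|$. Hence $\Omega$ lies in the domains of both $D^{1/2}$ and $D^{-1/2}$. The function
$$G_a(z)=1-e^{-2caz}\langle D^{\bar z}\Omega,\,V(a)D^{-z}\Omega\rangle$$
is therefore bounded and continuous for $|\operatorname{Re}z|\le\frac12$, and analytic in the interior. Invariance of $\Omega$ under $V(a)$ gives $G_a(0)=0$ and $G_a'(0)=2ca$.

On the line $\operatorname{Re}z=0$ we clearly have $|1-G_a|\le1$. By (3.4) the same holds on $\operatorname{Re}z=\frac12$, and hence in the strip between these lines. As $G_a$ is not constant, $\operatorname{Re}G_a>0$ for $0<\operatorname{Re}z<\frac12$.

The map $\zeta=\cot\pi z$ takes this open strip conformally onto the right half-plane. The function $g(\zeta)=1/G_a(z)$ has positive real part, and $g(\zeta)/\zeta\to\pi/(2ca)$ as $\zeta\to+\infty$. The Herglotz representation gives $\operatorname{Re}g(\zeta)\ge\frac\pi{2ca}\operatorname{Re}\zeta$. Since $\operatorname{Re}\cot\pi(\frac14+it)=1/\cosh2\pi t$, we obtain
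$$|G_a(\tfrac14+it)|\le\frac{2ca}\pi\cosh2\pi t .$$
Shifting the contour, we conclude that
$$\int e^{-t^2}G_a(it)\,dt=\int e^{(\frac14+it)^2}G_a(\tfrac14+it)\,dt=O(a).$$

Now put $\xi_t=D^{-it}\Omega$. The number $G_a(it)$ differs from $1-\langle\xi_t,V(a)\xi_t\rangle$ by at most $2ca|t|$. Therefore
$$\int e^{-t^2}\big(1-\langle\xi_t,V(a)\xi_t\rangle\big)\,dt=O(a).$$
We apply (F2) to the average, with weight $e^{-t^2}$, of the spectral measures of $P$ in the vectors $\xi_t$. It gives $\int e^{-t^2}P[\xi_t]\,dt<\infty$.

Finally, $u_t$ commutes with $A$, so $D^{-it}\psi=\Delta^{-it}A\Delta^{it}\xi_t$. The claim follows from (3.3) and (F3). □

**Lemma 3.4.** *There are real numbers $b_0,b_1$ such that $P[D^{-it}\psi]=b_0+b_1w^{-t}$ for all $t$.*

**Proof.** Let $\eta(t)=P[D^{-it}\psi]$. By (F3), $\eta(0)<\infty$. The vectors $D^{-it}\psi$ and $\psi$ are cyclic for $\mathcal M$ and induce the same state on it. So there is a unitary $u'_t\in\mathcal M'$ with $u'_t\psi=D^{-it}\psi$. We have
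$$u_r\psi=\Delta^{ir}D^{-ir}\psi,\qquad u_ru'_t\psi=\Delta^{ir}D^{-i(r+t)}\psi .$$
If $\eta(r)$ and $\eta(t)$ are finite, Lemma 3.2 and (3.3) give
$$\eta(r+t)=\eta(r)+w^{-r}\big(\eta(t)-\eta(0)\big). \tag{3.5}$$
By Lemma 3.3, every real number is a sum of two points at which $\eta$ is finite. Hence $\eta$ is finite everywhere and (3.5) holds for all $r,t$.

Interchanging $r$ and $t$ in (3.5) and subtracting, we get
$$(w^{-r}-1)\big(\eta(t)-\eta(0)\big)=(w^{-t}-1)\big(\eta(r)-\eta(0)\big).$$
It remains to set $r=1$. □

### 3.3 Proof of Proposition 3.1

We first prove (b) for the state of the vector $\psi=A\Omega$ from Subsection 3.2. For $\theta=-2\pi t$, let $\omega_\theta$ be given by the vector
$$\Psi_t=\Delta^{it}D^{-2it}\psi=\Delta^{-it}u_{2t}\psi .$$
The first expression shows that $\Psi_t$ induces on $\mathcal M$ the same state as $\Delta^{it}\psi$. The second shows that it induces on $\mathcal M'$ the same state as $\Delta^{-it}\psi$. This is (3.1).

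By (3.3) and Lemma 3.4, $P[\Psi_t]=b_0w^t+b_1w^{-t}$. Since $H$ is the mean of the two operators $H\mp P^1$, relation (3.2) follows. Setting $\theta=0$ gives $E_++E_-=\omega(H)$. Positivity of $H$ for all $\theta$ gives $E_\pm\ge0$.

Next, we remove the invertibility requirement. Postulates 1–3 also hold for the system
$$\mathcal H\otimes\mathbb C^2\otimes\mathbb C^2,\qquad\mathcal M\otimes M_2(\mathbb C)\otimes1,\qquad U\otimes1\otimes1,$$
whose vacuum is the product of $\Omega$ with a maximally entangled unit vector. For any smooth $A\in\mathcal M'$ and $\varepsilon>0$, the matrix
$$\begin{pmatrix}A&\varepsilon\\ \varepsilon&0\end{pmatrix}\in\mathcal M'\otimes1\otimes M_2(\mathbb C)$$
is smooth and has a bounded inverse. We apply the first step to the normalized vector which it creates, and restrict all the states to $B(\mathcal H)$. It follows that (b) holds for
$$\omega=\frac{\langle A\Omega,\,\cdot\,A\Omega\rangle+2\varepsilon^2\langle\Omega,\,\cdot\,\Omega\rangle}{\|A\Omega\|^2+2\varepsilon^2}.$$
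We define $\mathcal S$ as the set of all such states with $A\Omega\in\operatorname{Dom}H$.

To prove (a), it suffices to show that the vectors $A\Omega$, with $A\in\mathcal M'$ smooth, form a core for $H$. Let $f\in C_0^\infty(-W)$ and $U(f)=\int f(x)U(x)\,dx$. For $X'\in\mathcal M'$, the operator $A=\int f(x)U(x)X'U(x)^*dx$ is smooth, belongs to $\mathcal M'$, and satisfies $A\Omega=U(f)X'\Omega$.

The operator $(1+H)U(f)$ is bounded and $\mathcal M'\Omega$ is dense. So the closure of our set of vectors in the graph norm of $H$ contains $U(f)\mathcal H$. If $f$ runs through an approximate $\delta$-function supported in $-W$, then $U(f)\xi\to\xi$ in this norm for any $\xi\in\operatorname{Dom}H$. □

## 4 Conservation of Charge and the Causality Bound

The states $\omega_\theta$ are known explicitly only in the two wedges. In this section we show that this suffices to locate their charge up to surface terms, and we complete the proof of Theorem 2.1.

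### 4.1 Charge Content of the Boosted States

We fix one of the currents and drop its index. All differential forms below are smooth, compactly supported forms on the $(x^0,x^1)$-plane. For $R\ge1$, let $\chi_R(\vec y)$ be the convolution of the characteristic function of $[0,R]^{s-1}$ with $h^{\otimes(s-1)}$. For a one-form $\sigma=\sigma_0dx^0+\sigma_1dx^1$ we set
$$J(\sigma)=j^0(\sigma_0\otimes\chi_R)+j^1(\sigma_1\otimes\chi_R).$$
Translations and boosts of the plane act on $J(\sigma)$ by pushing $\sigma$ forward. By (2.1),
$$|\omega(J(\sigma))|\le\delta\,\omega(H)+c_{\sigma,\delta}R^{s-1}, \tag{4.1}$$
with the same constant for all translates of $\sigma$.

If $\sigma$ is closed, then $\sigma=dg$ with $g$ of compact support, because $H^1_c(\mathbb R^2)=0$. Current conservation gives
$$J(dg)=-\sum_{l\ge2}j^l(g\otimes\partial_l\chi_R).$$
Each function $g\otimes\partial_l\chi_R$ is a sum of two functions, concentrated near two opposite faces of $[0,R]^{s-1}$. Hence (2.1) yields
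$$|\omega(J(\sigma))|\le\delta\,\omega(H)+c_{\sigma,\delta}R^{s-2}\qquad\text{if }d\sigma=0. \tag{4.2}$$
(For $s=1$ the left-hand side vanishes.) We write $\sigma\simeq\sigma'$ if $\sigma-\sigma'$ is closed.

Let $\rho_z$ be the translate by $z\in\mathbb R^2$ of the two-form $h(x^0)h(x^1)\,dx^0\wedge dx^1$. To the segment from $z$ to $z'$ we assign the one-form
$$[z,z']=-\int_0^1\iota_{z'-z}\,\rho_{z+r(z'-z)}\,dr,$$
where $\iota$ denotes contraction. It satisfies $d[z,z']=\rho_{z'}-\rho_z$, and it is supported in the sum of the segment and $[-1,1]^2$.

Let $z_\pm=(0,\pm3)$ and $l_\pm=(-1,\pm1)$. For $\lambda>0$ we define
$$\sigma_\pm^\lambda=[z_\pm,\,z_\pm+\lambda l_\pm],\qquad q^\lambda=[z_-+\lambda l_-,\,z_++\lambda l_+].$$
The test functions entering $J(\sigma_\pm^\lambda)$ are supported in $\pm W$. The operator $J(q^\lambda)$ is the charge $Q(K_{\lambda+3,R})$, translated to time $-\lambda$.

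**Lemma 4.1.** *Let $\gamma=e^\theta$ and $\delta>0$ be fixed. There are a constant $c$ and, for each $\lambda$, a constant $c_\lambda$ such that*
$$\big|\omega_\theta(J(q^{\lambda/\gamma}))-\omega(J(q^\lambda))\big|\le\delta\big(\omega(H)+\omega_\theta(H)\big)+cR^{s-1}+c_\lambda R^{s-2}$$
*for all $R\ge1$ and all pairs of states of finite energy which satisfy (3.1).*

**Proof.** Comparing differentials, we have for every $\lambda>0$
$$q^\lambda\simeq\sigma_+^\lambda-\sigma_-^\lambda+[z_-,z_+]. \tag{4.3}$$
Let $\hat\sigma_\pm^\lambda$ and $\hat\rho_\pm$ be the push-forwards of $\sigma_\pm^\lambda$ and $\rho_{z_\pm}$ under $\Lambda_{\pm\theta}$. By (3.1),
$$\omega_\theta(J(\hat\sigma_\pm^\lambda))=\omega(J(\sigma_\pm^\lambda)). \tag{4.4}$$

Since $\Lambda_{\pm\theta}l_\pm=l_\pm/\gamma$, we have $d\hat\sigma^\lambda_\pm=\tau_\pm\hat\rho_\pm-\hat\rho_\pm$, where $\tau_\pm$ is the translation by $\lambda l_\pm/\gamma$. The two-forms $\hat\rho_\pm$ and $\rho_{z_\pm}$ have equal integrals. Hence $\hat\rho_\pm-\rho_{z_\pm}=d\beta_\pm$ for some compactly supported one-forms $\beta_\pm$, which do not depend on $\lambda$. It follows that
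$$\hat\sigma^\lambda_\pm\simeq\sigma_\pm^{\lambda/\gamma}+\tau_\pm\beta_\pm-\beta_\pm. \tag{4.5}$$

We use (4.3) for $\lambda$ and for $\lambda/\gamma$, together with (4.4) and (4.5). The difference to be estimated then reduces to:

* six expectation values, in $\omega$ or $\omega_\theta$, of $J$ on translates of the fixed forms $[z_-,z_+]$ and $\beta_\pm$;
* two expectation values of $J$ on closed forms.

We apply (4.1) to the former and (4.2) to the latter, with $\delta/8$ in place of $\delta$. □

### 4.2 Proof of Theorem 2.1

We fix $\mu$, and now regard $J=(J_1,\dots,J_N)$ as a vector. For any $\lambda,R\ge1$, put $K=K_{\lambda+3,R}$, so that $|K|=2(\lambda+3)R^{s-1}$. By Proposition 3.1 (a), we can choose $\omega\in\mathcal S$ with
$$\omega\big(\mu\cdot J(q^\lambda)-H\big)\ge|K|\,p_{\lambda+3,R}(\mu)-1\ge-1 .$$
It follows from (2.1) that $\omega(H)\le C|K|$, with $C$ independent of $\lambda$ and $R$. Using (2.1) again, we see that the quantities
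$$n^{\lambda,R}=\frac{\omega(J(q^\lambda))}{|K|},\qquad e_\pm^{\lambda,R}=\frac{E_\pm}{|K|}$$
are bounded uniformly in $\lambda$ and $R$.

For each $\lambda$, we let $R\to\infty$ along a sequence which realizes the inner limit superior in (2.2) at $\mu$, and along which these quantities converge. Then we let $\lambda\to\infty$ along a sequence which realizes the outer limit superior, and along which their limits converge. The resulting $n$ and $e_\pm$ satisfy
$$p(\mu)=\mu\cdot n-e_+-e_-. \tag{4.6}$$

Now let $\nu\in\mathbb R^N$, $\gamma=e^\theta$ and $\delta>0$. We use $\omega_\theta$ as a trial state for the box $K_{\lambda/\gamma+3,R}$, at time $-\lambda/\gamma$ and with chemical potentials $\nu$. Relation (3.2) and Lemma 4.1 give
$$\frac{\lambda/\gamma+3}{\lambda+3}\;p_{\lambda/\gamma+3,R}(\nu)\ \ge\ \nu\cdot n^{\lambda,R}-\gamma e_+^{\lambda,R}-\gamma^{-1}e_-^{\lambda,R}-C'\delta-\frac{c'}\lambda-\frac{c'_\lambda}R .$$
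Here $C'$ does not depend on $\delta,\lambda,R$, the constant $c'$ does not depend on $\lambda,R$, and $c'_\lambda$ does not depend on $R$.

We take $R\to\infty$ and $\lambda\to\infty$ along the chosen sequences, and then $\delta\to0$. This yields
$$p(\nu)\ge\gamma\,\nu\cdot n-\gamma^2e_+-e_-\qquad\text{for all }\nu\in\mathbb R^N,\ \gamma>0. \tag{4.7}$$

For $\gamma=1$, relations (4.6) and (4.7) say that $n\in\partial p(\mu)$. For $\nu=\mu$, they say that the right-hand side of (4.7) is maximal at $\gamma=1$. Hence
$$e_+=\tfrac12\mu\cdot n,\qquad e_-=\tfrac12\mu\cdot n-p(\mu).$$
Substituting these values into (4.7), we obtain (2.4) for this particular subgradient. In particular, (2.4) holds for $n=\nabla p(\mu)$ wherever $p$ is differentiable.

Finally, the set of pairs $(\mu,n)$ satisfying (2.4) for all $\nu$ and $\gamma$ is closed, and for fixed $\mu$ it is convex in $n$. For a finite convex function on $\mathbb R^N$, the set $\partial p(\mu)$ is the closed convex hull of the limits of gradients at points of differentiability tending to $\mu$ ([Ro70], Theorem 25.6). Thus (2.4) holds for all $n\in\partial p(\mu)$. □

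## 5 Conclusions and Outlook

We have shown that cold matter in a stable, local, relativistic quantum theory obeys $p\le e$ and $dp/de\le1$, and that it cannot be incompressible. The proof is variational: any state can be compressed at a cost given by the stiffest causal equation of state. Locality enters only through the existence of the commuting wedge algebras and their modular structure.

The theorem has two further readings.

* The leading-order effective Lagrangian $P(X)$ of a relativistic superfluid is identified with the pressure at $X=\mu^2$ [So02]. With this identification, Corollary 2.2 (c) states that $P$ is convex for all $X>0$. This extends the sign constraint of [AADNR06] beyond the expansion around the vacuum.
* We have used covariance only under boosts along $x^1$. For $s=3$ the theorem therefore applies also to $j^\alpha=\tilde F^{\alpha2}$, where $\tilde F$ is the dual of a closed two-form field satisfying the remaining parts of postulate 4 and Condition $S$. The conserved density is then a magnetic field $B$, and the energy density is at most quadratic in $B$ in the sense of (2.3).

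Our result has two limitations. First, Condition $S$ requires a finite pressure at all chemical potentials. It thus excludes the free charged Bose field, whose pressure is infinite above the mass threshold. We have verified the condition only in the free models below. Second, we have not treated positive temperatures. The cocycle is unitary and preserves entropy, but one would need a local notion of entropy to take the place of the conserved current in Lemma 4.1. This remains an open problem.

## Appendix. Verification of Condition $S$ in Free Field Theory

We set $\hat F(k)=(2\pi)^{-s/2}\int e^{ik\cdot x}F(x)\,d^{s+1}x$ and
$$g_F(\vec k)=\sup_{k^0}\,(1+|k^0|)^2|\hat F(k^0,\vec k)| .$$
Let $F$ belong to a bounded family and be supported in $\mathbb R\times K$. Integration by parts in time, Minkowski's inequality and Plancherel's theorem give
$$\|g_F\|_2\le C\int\big(\|F(x^0,\cdot)\|_2+\|\partial_0^2F(x^0,\cdot)\|_2\big)\,dx^0\le C'|K|^{1/2}. \tag{A.1}$$

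### A.1 Massless Scalar Field. Optimality of the Bound

Let $s\ge2$ and $j^\alpha=\partial^\alpha\phi$. The operator $j^\alpha(F)$ is linear in the creation and annihilation operators. Completing the square, we obtain
$$\sup\operatorname{Sp}\big(j^\alpha(F)-H\big)=\frac12\int\frac{|k^\alpha|^2}{|\vec k|^2}\,|\hat F(k)|^2\,d^sk,\qquad k^0=|\vec k| .$$
So Condition $S$ follows from (A.1).

For $\alpha=0$ and $F=\mu\,h\otimes\chi_K$, the measure $|K|^{-1}|\hat F(|\vec k|,\vec k)|^2d^sk$ converges to $\mu^2\delta(\vec k)\,d^sk$ as the sides of $K$ tend to infinity. Hence $p(\mu)=\mu^2/2$ and $e(n)=n^2/2$. Relation (2.3) is then an equality for all $\gamma$, so Theorem 2.1 cannot be improved.

### A.2 Dirac Field

Let $s=3$ and $\varepsilon(\vec k)=(|\vec k|^2+m^2)^{1/2}$ with $m\ge0$, so that $H=d\Gamma(\varepsilon)$. We suppress spin and particle–antiparticle indices. The vector current has the form
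$$j^\alpha(F)=d\Gamma(T)+Y+Y^*,\qquad Y=\int y(\vec k,\vec k')\,a^*(\vec k)a^*(\vec k')\,d^3k\,d^3k' .$$
Here $\|T\|\le\int\|F(x^0,\cdot)\|_\infty\,dx^0\le v$, with $v>0$ fixed for the family. Since the Dirac spinors are normalized and $F$ is real, the kernels satisfy
$$|T(\vec k,\vec k')|\le C\,g_F(\vec k-\vec k'),\qquad|y(\vec k,\vec k')|\le C\,(1+\varepsilon(\vec k))^{-2}g_F(\vec k+\vec k').$$

Consider any expression $X=\int \kappa(\vec k,\vec k')\,a^*(\vec k)a^\#(\vec k')\,d^3k\,d^3k'$, where $a^\#$ stands for $a$ or $a^*$. The bound $\|a^\#(f)\|\le\|f\|_2$ and the Cauchy–Schwarz inequality give, for unit vectors $\xi$,
$$|\langle\xi,X\xi\rangle|\le\|\varepsilon(\vec k)^{-1/2}\kappa\|_2\,\|H^{1/2}\xi\|. \tag{A.2}$$

Let $\Pi$ be the one-particle projection on $\{\varepsilon>2v\}$. Then $d\Gamma(\Pi T\Pi)\le H/2$. The kernel of $T-\Pi T\Pi$ vanishes unless one of its arguments lies in the bounded set $\{\varepsilon\le2v\}$. For this kernel and for $y$, the norm in (A.2) is therefore at most $C\|g_F\|_2$. By (A.1),
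$$\langle\xi,j^\alpha(F)\xi\rangle\le\tfrac12\|H^{1/2}\xi\|^2+C|K|^{1/2}\|H^{1/2}\xi\|\le\langle\xi,H\xi\rangle+c|K| ,$$
which is Condition $S$.
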